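\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}
\newcommand{\ADV}{\mathrm{ADV}^{\pm}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Network synthesis in several variables]{Network synthesis in several variables and the optimality of $st$-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which functions of $k$ positive matrices are limits of joint conductances of electrical networks built from $k$ kinds of components, without transformers. They are the homogeneous operator monotone free functions that commute with complex conjugation. The two-variable case is due to Kubo and Ando. The proof recovers the function from Schur complements of supporting linear pencils and then replaces each pencil by a piece of an integer lattice. For scalar variables the replacement has arbitrarily small relative error on the whole positive orthant. We deduce that, for every partial Boolean function, the infimum of the resistance--capacitance costs of switching networks computing it equals its general adversary bound. Hence reduction to $st$-connectivity gives a query-optimal quantum algorithm for every Boolean function. Series--parallel networks suffice for neither result, and exact synthesis is impossible in general from three variables on.
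\end{abstract}

\maketitle

\section{Introduction}
In 1969 Anderson and Duffin \cite{AD} studied series and parallel connections of components whose conductances are positive matrices. Every other way of wiring components together also induces an operation on positive matrices \cite{ADT}, and one would like to recognize such operations by their order properties \cite{NA}. For two kinds of components this was achieved by Kubo and Ando \cite{KA}. By their theorem every two-variable operator mean is a mixture of weighted harmonic means, and so a limit of series--parallel networks. In more variables P\'alfia \cite{P,P2} showed that operator monotone functions are described by Schur complements of linear pencils. In circuit language a general pencil is a network containing ideal transformers; the scalar functions obtained in this way form the Bessmertny\u{\i} class \cite{KV}. Bott and Duffin \cite{BD} removed the transformers from the synthesis of functions of a single frequency variable. The problem treated here is whether they can be removed when there are several independent variables.

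The same problem occurs in quantum computing. There a pencil is called a span program \cite{KW}, and Reichardt \cite{R1,R2} proved that span programs give query-optimal quantum algorithms for all Boolean functions. The span programs without transformers are those which decide whether two vertices $s,t$ of a graph are connected \cite{BR}. Their cost is determined by effective resistance and effective capacitance \cite{JK,JJKP}, and reduction to $st$-connectivity has given optimal algorithms for formula evaluation and for several graph problems \cite{JK,DKW}. Cornelissen \cite{C} studied the best cost $\st(f)$ obtainable in this way. He showed that the method subsumes learning graphs, weighted decision trees and randomized algorithms, which places $\st(f)$ between quantum and randomized query complexity. To our knowledge it has remained open whether the method is weaker than general quantum query algorithms. We show that it is not.

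All Hilbert spaces below are of the form $E=\C^d$, and $\PP(E)$ is the cone of positive definite operators on $E$. Order, inversion, direct sums and conjugations of tuples $X=(X_1,\ldots,X_k)$ are taken componentwise, and $\one=(1,\ldots,1)$. A family of maps $F:\PP(E)^k\to\PP(E)$ is a \emph{free function} if it respects direct sums and unitary conjugation. It is \emph{homogeneous} if $F(cX)=cF(X)$ for $c>0$, \emph{operator monotone} if $X\leq Y$ implies $F(X)\leq F(Y)$, and \emph{real} if $F(\overline X)=\overline{F(X)}$, where the bar is entrywise conjugation. Following \cite{KA}, we call a homogeneous operator monotone free function a \emph{connection}.

A \emph{network} is a finite multigraph with two distinct terminals $s,t$ in the same component, in which every edge $e$ has a weight $c_e>0$ and a type $\iota(e)\in\{1,\ldots,k\}$. Orient the edges arbitrarily, and let $\nabla_e\varphi$ be the increment along $e$ of a function $\varphi$ on the vertices. If $e$ is given the conductance $c_eX_{\iota(e)}$, the conductance $N(X)$ between the terminals is defined by
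\begin{equation}\label{eq:network}
\ip{v}{N(X)v}=\min_{\varphi(s)=0,\ \varphi(t)=v}\ \sum_e c_e\ip{\nabla_e\varphi}{X_{\iota(e)}\nabla_e\varphi},
\end{equation}
where $\varphi$ takes values in $E$. We use the letter $N$ for the network as well.

\begin{theoremintro}\label{T:1}
Let $F:\PP^k\to\PP$ be a homogeneous free function. The following are equivalent:
\begin{itemize}
\item[(a)] $F$ is real and operator monotone;
\item[(b)] $F$ is real and operator concave;
\item[(c)] on every finite set of tuples, $F$ agrees with the Schur complement of a finite linear pencil with real positive semidefinite coefficients, in the sense of Definition~\ref{D:pencil};
\item[(d)] for all $K>1$ and $\epsilon>0$ there is a network $N$ such that
\[
(1-\epsilon)F(X)\leq N(X)\leq(1+\epsilon)F(X)
\]
for every $E$ and all $X\in\PP(E)^k$ with $I\leq X_i\leq KI$.
\end{itemize}
\end{theoremintro}

Now let $f:\mathcal D\to\{0,1\}$ be nonconstant, where $\mathcal D\subseteq\{0,1\}^n$. A \emph{switching network} is a network whose types are the $2n$ pairs $(i,\sigma)$ with $1\leq i\leq n$ and $\sigma\in\{0,1\}$. On input $x$ the type $(i,\sigma)$ is \emph{closed} if $x_i=\sigma$ and \emph{open} otherwise. Let $z^x(\alpha,\beta)\in(0,\infty)^{2n}$ have the entry $\alpha$ at closed types and $\beta$ at open types. For any connection $F$ of $2n$ variables put
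\[
R_x(F):=\sup_{\beta>0}\frac1{F(z^x(1,\beta))},\qquad C_x(F):=\sup_{\alpha>0}F(z^x(\alpha,1)),
\]
\[
\cost_f(F):=\Big(\max_{f(x)=1}R_x(F)\cdot\max_{f(y)=0}C_y(F)\Big)^{1/2}\in[1,\infty].
\]
For a switching network, $R_x(N)$ is the effective resistance of the subgraph of closed edges and $C_x(N)$ is its effective capacitance. The cost is finite precisely when the closed edges join $s$ to $t$ for $f(x)=1$ and fail to do so for $f(x)=0$. In that case the $st$-connectivity algorithm computes $f$ with bounded error using $O(\cost_f(N))$ quantum queries \cite{JJKP}. Let $\st(f)$ be the infimum of $\cost_f(N)$ over all switching networks. Let $\ADV(f)$ be the general adversary bound, recalled in Section~\ref{S:adv}, and $Q(f)$ the bounded-error quantum query complexity.

\begin{theoremintro}\label{T:2}
For every nonconstant partial Boolean function $f$,
\[
\st(f)=\min\{\cost_f(F):F\text{ is a connection}\}=\ADV(f).
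\]
In particular $\st(f)=\Theta(Q(f))$. The infimum defining $\st(f)$ is unchanged if all weights are required to be $1$.
\end{theoremintro}

Since partial functions are allowed, the $st$-connectivity algorithm also reproduces every exponential quantum speedup in query complexity. Our networks are exponentially large in the size of the pencil, so the theorem makes no claim about time or space. Section~\ref{S:limits} gives three limits on possible improvements. For $k\geq3$ the networks in Theorem~\ref{T:1} cannot be taken series--parallel. In Theorem~\ref{T:2}, series--parallel networks can require cost $\Omega(\log n/\log\log n)$ when $Q(f)=O(1)$. Finally, the Schur complement of a finite pencil in three variables need not be exactly the conductance of any network.

The proofs have two steps. The first, in Section~\ref{S:support}, is the method of P\'alfia \cite{P}, which builds on the separation of matrix convex sets in \cite{EW}. Monotonicity makes the hypograph matrix convex, a supporting hyperplane then becomes a pencil whose Schur complement recovers $F(A)v$, and direct sums handle many points at once. We prove the real homogeneous version that we need. It gives (c) in Theorem~\ref{T:1} and the lower bound on the cost of an arbitrary connection in Theorem~\ref{T:2}.

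The second step, in Section~\ref{S:lattice}, is the new one. A thin plate of an anisotropic conductor measures a diagonal entry of its conductivity tensor, while a long rod measures a diagonal entry of the inverse tensor; this is classical crystal physics \cite{Nye}. From the lattice $\mathbb Z^m$ we cut a body that is a rod in some directions and a plate in the others. It measures a prescribed Schur complement, so the shape of the body does the work of the transformers.

\section{Pencils, networks and duality}

\begin{definition}[Pencil function]\label{D:pencil}
Let $U\subseteq\R^m$ be a nonempty affine subspace with $0\notin U$, and let every coordinate $j$ have a type $\iota(j)\in\{1,\ldots,k\}$. Write $U=u^0+J$, where $J$ is a linear subspace and $u^0\perp J$. For $X\in\PP(E)^k$ let $\mathbf X:=\bigoplus_jX_{\iota(j)}$ act on $E^m=\R^m\otimes E$. The \emph{pencil function} $S_U$ is defined by
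\begin{equation}\label{eq:min}
\ip{v}{S_U(X)v}:=\min\{\ip{\xi}{\mathbf X\xi}:\xi\in u^0\otimes v+J\otimes E\}.
\end{equation}
\end{definition}

Here $\mathbf X=\sum_iP_i\otimes X_i$, where $P_i$ projects onto the coordinates of type $i$. If $Tv:=u^0\otimes v$ and $\Gamma$ is the orthogonal projection onto $J\otimes E$, then
\begin{equation}\label{eq:schur}
S_U(X)=T^*\mathbf XT-T^*\mathbf X\Gamma(\Gamma\mathbf X\Gamma)^{-1}\Gamma\mathbf XT,
\end{equation}
with the inverse taken on $J\otimes E$. This is the Schur complement meant in Theorem~\ref{T:1}. Formulas \eqref{eq:min} and \eqref{eq:schur} show that $S_U$ is a real connection. The \emph{dual} of $U$ is
\[
U^\circ:=\{a\in\R^m:\ip au=1\text{ for all }u\in U\}=a^0+J',
\]
where $a^0=u^0/\|u^0\|^2$ and $J'=(\R u^0+J)^\perp$.

The next lemma collects standard facts. Part (iii) is known from the theory of weighted least squares \cite{St}.

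\begin{lemma}\label{L:dual}
\begin{itemize}
\item[(i)] $S_U(X)^{-1}=S_{U^\circ}(X^{-1})$.
\item[(ii)] For $z\in(0,\infty)^k$ let $u(z)\in U$ and $a(z)\in U^\circ$ be the minimizers defining $S_U(z)$ and $S_{U^\circ}(z^{-1})$. Then
\[
a_j(z)=\frac{z_{\iota(j)}u_j(z)}{S_U(z)},\qquad \partial_iS_U(z)=\sum_{\iota(j)=i}u_j(z)^2.
\]
\item[(iii)] The vectors $u(z)$ and $a(z)$ are bounded uniformly in $z\in(0,\infty)^k$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\xi$ be the minimizer in \eqref{eq:min}. Then $\eta:=\mathbf X\xi$ is orthogonal to $J\otimes E$, so $\eta\in a^0\otimes y+J'\otimes E$ for some $y\in E$. If $\xi'$ is the minimizer for another vector $v'$, then $\ip{v'}{S_U(X)v}=\ip{\xi'}{\eta}=\ip{v'}{y}$. Hence $y=S_U(X)v$. Since $\mathbf X^{-1}\eta=\xi$ is orthogonal to $J'\otimes E$, the vector $\eta$ is the minimizer of the dual problem at $y$. Therefore
\[
\ip y{S_{U^\circ}(X^{-1})y}=\ip\eta\xi=\ip yv=\ip y{S_U(X)^{-1}y}.
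\]
This proves (i) and the first formula in (ii). The second follows by differentiating $S_U(z)=\sum_jz_{\iota(j)}u_j(z)^2$, because the derivatives of $u(z)$ lie in $J$.

By (ii), the vectors $u(z)$ and $a(z)$ have the same sign pattern in $\{-,0,+\}^m$. For each of the finitely many patterns that occur, fix a point $z'$ that produces it. For any $z$ with the same pattern,
\[
\sum_j|a_j(z')||u_j(z)|=1=\sum_j|a_j(z)||u_j(z')|.
\]
This bounds all nonzero coordinates of $u(z)$ and $a(z)$.
\end{proof}

A \emph{unit potential} on a network is a real function $\varphi$ on the vertices with $\varphi(s)=0$ and $\varphi(t)=1$. A \emph{unit flow} is a real function $\theta$ on the edges such that $\sum_e\theta_e\nabla_e\varphi=\varphi(t)-\varphi(s)$ for every $\varphi$. For example, the signed edge count of a walk from $s$ to $t$ is a unit flow. Comparing \eqref{eq:network} with \eqref{eq:min} gives $N=S_{U_N}$, where
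\begin{equation}\label{eq:UN}
\begin{split}
U_N&=\{(\sqrt{c_e}\,\nabla_e\varphi)_e:\varphi\text{ is a unit potential}\},\\
U_N^\circ&=\{(\theta_e/\sqrt{c_e})_e:\theta\text{ is a unit flow}\}.
\end{split}
\end{equation}
In particular every network defines a real connection.

\section{Supporting pencils of connections}\label{S:support}

The first assertion of the next lemma says that the hypograph of a connection is matrix convex, as in \cite{P}.

\begin{lemma}\label{L:jensen}
Let $F$ be a connection, $X\in\PP(E)^k$, and let $V:E_0\to E$ be linear. If $V$ is an isometry, then $V^*F(X)V\leq F(V^*XV)$. In particular $F$ is operator concave. For arbitrary $V$ and every $\epsilon>0$,
\begin{equation}\label{eq:jensen}
V^*F(X)V\leq F(V^*XV+\epsilon I).
\end{equation}
\end{lemma}
\begin{proof}
Let $V$ be an isometry, and write $X$ in block form with respect to its range. For $\delta>0$ we have $X\leq(1+\delta)X_{11}\oplus(1+\delta^{-1})X_{22}$. Applying $F$ and compressing gives $V^*F(X)V\leq(1+\delta)F(V^*XV)$, and we let $\delta\to0$. Concavity follows by applying this to a direct sum of two tuples and the isometry $v\mapsto\sqrt\lambda\,v\oplus\sqrt{1-\lambda}\,v$.

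By homogeneity it suffices to prove \eqref{eq:jensen} for contractions. Use the tuple $X\oplus\epsilon I$ and the isometry $v\mapsto Vv\oplus(I-V^*V)^{1/2}v$. Since $F$ is positive, we get $V^*F(X)V\leq F(V^*XV+\epsilon(I-V^*V))$, and monotonicity gives \eqref{eq:jensen}.
\end{proof}

\begin{proposition}\label{P:support}
Let $F$ be a real connection and $\mathcal A$ a finite set of tuples of any sizes. There is a pencil function $S_U$ such that $F\leq S_U$ everywhere and $F=S_U$ on $\mathcal A$.
\end{proposition}
\begin{proof}
First fix a tuple $A\in\PP(\C^d)^k$ of real matrices and a nonzero $v\in\R^d$. The function $h(X):=\ip v{F(X)v}$ on $\PP(\C^d)^k$ is concave and homogeneous. A supporting hyperplane at $A$ therefore gives Hermitian matrices $B_i$ with
\[
h(X)\leq\sum_i\tr B_iX_i,\qquad h(A)=\sum_i\tr B_iA_i.
\]
Since $h>0$, each $B_i$ is positive semidefinite. Since $h(\overline X)=h(X)$ and $A$ is real, we may replace $B_i$ by $(B_i+\overline{B_i})/2$. We can then write $B_i=\sum_{\iota(j)=i}b_jb_j^{\mathsf T}$ with $b_1,\ldots,b_m\in\R^d$. For any $X\in\PP(E)^k$ and any linear $V:\C^d\to E$, letting $\epsilon\to0$ in the bound obtained from \eqref{eq:jensen} gives
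\begin{equation}\label{eq:support}
\ip{Vv}{F(X)Vv}\leq\sum_i\tr B_iV^*X_iV=\sum_j\ip{Vb_j}{X_{\iota(j)}Vb_j}.
\end{equation}
Let $U:=\{(\ip w{b_j})_j:w\in\R^d,\ \ip wv=1\}$. By \eqref{eq:support} we have $\|u\|^2\geq F(\one)>0$ on $U$, so $0\notin U$. As $V$ runs over the maps with $Vv=y$, the vector $(Vb_j)_j$ runs over $u^0\otimes y+J\otimes E$. Hence \eqref{eq:support} says that $F\leq S_U$. Taking $X=A$ and $V=I$ shows that $\ip v{S_U(A)v}\leq\ip v{F(A)v}$. Thus the positive semidefinite operator $S_U(A)-F(A)$ annihilates $v$.

Now list the pairs $(A^{(l)},v_l)$ in which $A^{(l)}\in\mathcal A$ and $v_l$ is a standard basis vector of the corresponding space. Put
\[
A:=\bigoplus_l\big(A^{(l)}\oplus\overline{A^{(l)}}\big),\qquad v:=\bigoplus_l(v_l\oplus v_l).
\]
The unitary $p\oplus q\mapsto 2^{-1/2}\big((p+q)\oplus(-i)(p-q)\big)$, applied to each summand, makes $A$ and $v$ real. So the first part gives $S_U\geq F$ with $S_U(A)v=F(A)v$. Both functions respect direct sums, whence $S_U(A^{(l)})v_l=F(A^{(l)})v_l$ for all $l$.
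\end{proof}

\begin{proposition}\label{P:uniform}
Let $F$ be a real connection and $K>1$. There are pencil functions converging to $F$ in norm, uniformly over all $E$ and all $X\in\PP(E)^k$ with $I\leq X_i\leq KI$.
\end{proposition}
\begin{proof}
Choose a sequence of tuples that begins with $\one$ and is dense in each $\PP(\C^d)^k$. Let $S_\nu$ be a pencil function that agrees with $F$ on its first $\nu$ terms. The relation $(1+\delta)^{-1}X'\leq X\leq(1+\delta)X'$ is preserved by every connection, so $S_\nu\to F$ pointwise.

By homogeneity we may work with $X=I-Y$, where $0\leq Y_i\leq(1-K^{-1})I$. For each $S_\nu$ we have $\|u^0\|^2=S_\nu(\one)=F(\one)=:\gamma$. Since $\Gamma T=0$, expanding the inverse in \eqref{eq:schur} gives
\[
S_\nu(I-Y)=\gamma I-\sum_{q\geq1}T^*\mathbf Y(\Gamma\mathbf Y)^{q-1}T,
\]
where $T$, $\Gamma$ and $\mathbf Y$ are formed from the data of $S_\nu$. The $q$th term has norm at most $\gamma(1-K^{-1})^q$. It is a linear combination of the $k^q$ words of length $q$ in $Y_1,\ldots,Y_k$. Each coefficient has the form $\ip{u^0}{\Pi u^0}$ with $\Pi$ a product of orthogonal projections on $\R^m$, so it is independent of $E$ and bounded by $\gamma$. Pass to a subsequence along which every coefficient converges. This subsequence is uniformly Cauchy over all $E$ and $Y$, and its limit is $F$.
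\end{proof}

\section{Explicit lattice synthesis}\label{S:lattice}

We now construct a single network that contains approximate copies of all bounded vectors of $U$ and of $U^\circ$. The flows are obtained by averaging over paths, a standard device \cite{LP}.

\begin{proposition}\label{P:lattice}
Let $U=\tau+J\subseteq\R^m$, where $\tau\perp J$ is a unit vector, and let $b\geq1$, $\delta>0$. There exist a network $N$ with equal weights and edge labels $j(e)\in\{1,\ldots,m\}$, an integer $M\geq1$, a number $0<\kappa\leq1+\delta$, and a set of at most $\delta M$ exceptional edges, with the following properties.
\begin{itemize}
\item[(a)] Each label occurs on at most $M$ edges.
\item[(b)] For every $u\in U$ with $\|u\|\leq b$ there is $\tilde u\in U_N$ with $\tilde u_e=\lambda_eu_{j(e)}/\sqrt M$.
\item[(c)] For every $a\in U^\circ$ with $\|a\|\leq b$ there is $\hat a\in U_N^\circ$ with $\hat a_e=\kappa\mu_ea_{j(e)}/\sqrt M$.
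\end{itemize}
The numbers $\lambda_e,\mu_e$ depend on $u$ and $a$ respectively, lie in $[0,1]$, and equal $1$ unless $e$ is exceptional.
\end{proposition}
\begin{proof}
We have $\R^m=\R\tau\oplus J\oplus J'$ and $U^\circ=\tau+J'$. For $x\in\R^m$ put $h(x):=\ip x\tau$, and let $x_J,x_{J'}$ be its other two components. Either of $J,J'$ may be zero. Throughout the proof $r$ is large in terms of $m$ and $b$.

\emph{The network.} Let
\[
\Omega:=\{x:0\leq h(x)\leq r^2,\ \|x_J\|\leq r,\ \|x_{J'}\|\leq r^3\},\qquad M:=\#(\Omega\cap\mathbb Z^m).
\]
Whenever $x$ and $x+\mathbf e_j$ both lie in $\Omega\cap\mathbb Z^m$, draw an edge from the first to the second with label $j$. Identify all vertices with $h\leq r$ to form $s$, and all vertices with $h\geq r^2-r$ to form $t$, keeping any loops. Every edge gets the weight
\[
c:=L^2/M,\qquad\text{where }L:=r^2-2(b+1)r.
\]
Then (a) holds. An edge is declared exceptional unless its initial point lies in the set $\Omega_0$ defined by
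\[
(2b+2)r\leq h(x)\leq r^2-(2b+2)r,\quad\|x_J\|\leq r-2m,\quad\|x_{J'}\|\leq r^3-3br^2.
\]
Both $\Omega$ and $\Omega_0$ are orthogonal products of an interval and two balls. Corresponding radii tend to infinity with $r$, and their ratios tend to $1$. So each set contains $(1+o(1))\operatorname{vol}\Omega$ lattice points, and there are $o(M)$ exceptional edges.

\emph{Potentials.} Let $u\in U$ with $\|u\|\leq b$. Since $u-\tau\in J$, we have $|\ip xu-h(x)|\leq br$ on $\Omega$. Define
\[
\varphi(x):=\min\Big\{1,\ \max\Big\{0,\ \frac{\ip xu-(b+1)r}{L}\Big\}\Big\}.
\]
This function is $0$ where $h\leq r$ and $1$ where $h\geq r^2-r$, so it is a unit potential. Truncation is nondecreasing and $1$-Lipschitz, so $\nabla_e\varphi=\lambda_eu_{j(e)}/L$ with $\lambda_e\in[0,1]$. At the ends of a nonexceptional edge no truncation takes place, and there $\lambda_e=1$. Multiplying by $\sqrt c$ gives (b).

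\emph{Flows.} Let $a\in U^\circ$ with $\|a\|\leq b$. Put
\[
\Sigma:=\{y:h(y)=r/2,\ \|y_J\|\leq r-m,\ \|y_{J'}\|\leq r^3-br^2-m\},
\]
and let $|\Sigma|$ be its $(m-1)$-dimensional measure. Tile $\R^m$ by the unit cubes centered at the lattice points. For almost every $y\in\Sigma$ the segment
\[
\{y+qa:0<q<r^2-r\}
\]
passes from cube to cube through the relative interiors of facets. The centers of these cubes form a lattice path within distance $m$ of the segment. Since $h(a)=1$, $a_J=0$ and $\|a_{J'}\|\leq b$, this path stays in $\Omega$, starts where $h\leq r$, and ends where $h\geq r^2-r$. It is therefore a walk from $s$ to $t$; in particular $s$ and $t$ lie in one component. Let $\theta$ be the average of the unit flows of these walks over $y\in\Sigma$.

An edge $e$ with label $j$ corresponds to a facet of area $1$ with normal $\mathbf e_j$. A segment crosses this facet at most once, in the direction given by the sign of $a_j$. The projection of the facet along $a$ onto the hyperplane $h=r/2$ has measure $|a_j|/\ip a\tau=|a_j|$. Hence
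\[
\theta_e=\mu_ea_j/|\Sigma|,\qquad\mu_e\in[0,1],
\]
and we can take $\mu_e=1$ if every point of the facet lies on a segment issuing from $\Sigma$. This is the case when $e$ is not exceptional. Indeed, a point $p$ of the facet is then within distance $m$ of $\Omega_0$. So $q:=h(p)-r/2$ lies in $(0,r^2-r)$, and $y:=p-qa$ satisfies
\[
\|y_J\|\leq r-m,\qquad\|y_{J'}\|\leq r^3-2br^2+m\leq r^3-br^2-m.
\]
Dividing $\theta$ by $\sqrt c$ gives (c) with $\kappa:=M/(L|\Sigma|)$. Finally $M\sim\operatorname{vol}\Omega\sim r^2|\Sigma|$ and $L\sim r^2$, so $\kappa\to1$ as $r\to\infty$.
\end{proof}

\begin{theorem}\label{T:synthesis}
Let $S_U$ be a pencil function, $K>1$ and $\epsilon>0$. There is a network $N$ with equal weights such that
\begin{equation}\label{eq:scalar}
(1-\epsilon)S_U(z)\leq N(z)\leq S_U(z)\qquad\text{for all }z\in(0,\infty)^k,
\end{equation}
and $(1-\epsilon)S_U(X)\leq N(X)\leq(1+\epsilon)S_U(X)$ for every $E$ and all $X\in\PP(E)^k$ with $I\leq X_i\leq KI$.
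\end{theorem}
\begin{proof}
Rescaling $U$ multiplies $S_U$ by a constant, which can be absorbed in the weights. So assume that $\tau:=u^0$ is a unit vector. Let $b\geq2$ bound the vectors in Lemma~\ref{L:dual}(iii). Take the network of Proposition~\ref{P:lattice}, and give the edge $e$ the type $\iota(j(e))$.

For scalar $z$, apply (b) to $u(z)$ and (c) to $a(z)$. By (a) and Lemma~\ref{L:dual}(i),
\[
N(z)\leq\sum_jz_{\iota(j)}u_j(z)^2=S_U(z),\qquad
\frac1{N(z)}\leq\kappa^2\sum_j\frac{a_j(z)^2}{z_{\iota(j)}}=\frac{\kappa^2}{S_U(z)}.
\]
This proves \eqref{eq:scalar} for small $\delta$.

Now let $I\leq X_i\leq KI$, and let $(w_l)$ be an orthonormal basis of $J$. Write the minimizer in \eqref{eq:min} as $\xi=\tau\otimes v+\sum_lw_l\otimes v_l$. Then
\[
\tilde\xi:=\tilde\tau\otimes v+\sum_l\big(\widetilde{\tau+w_l}-\tilde\tau\big)\otimes v_l
\]
is admissible in the minimum defining $\ip v{N(X)v}$. On a nonexceptional edge $\tilde\xi_e=\xi_{j(e)}/\sqrt M$. On every edge
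\[
\sqrt M\,\|\tilde\xi_e\|\leq4\Big(\|v\|+\sum_l\|v_l\|\Big)\leq4\sqrt m\,\|\xi\|.
\]
Since $\|\xi\|^2\leq\ip v{S_U(X)v}$, summing over the edges gives
\[
N(X)\leq(1+16mK\delta)S_U(X).
\]
The same argument with $U^\circ$, $J'$, $X^{-1}$ and (c) gives
\[
N(X)^{-1}\leq\kappa^2(1+16mK\delta)S_U(X)^{-1}.
\]
It remains to choose $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Lemma~\ref{L:jensen} shows that (a) implies (b). If (b) holds, then $F$ is superadditive. For $X\leq Y$ and $\delta>0$ we get
\[
(1+\delta)F(Y)\geq F(X)+F((1+\delta)Y-X)\geq F(X),
\]
and (a) follows. Proposition~\ref{P:support} shows that (a) implies (c). Proposition~\ref{P:uniform} and Theorem~\ref{T:synthesis} show that (a) implies (d); here uniform approximation gives relative approximation because $F(X)\geq F(\one)I$ when all $X_i\geq I$.

Pencil functions, and networks in particular, are real and operator monotone. Each instance of these properties involves only two tuples, so (c) implies (a). By homogeneity, (d) makes $F$ a pointwise limit of networks, so (d) implies (a) as well.
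\end{proof}

\section{Switching networks and the adversary bound}\label{S:adv}

We use the following description of the general adversary bound. Its first assertion can serve as a definition.

\begin{theorem}[\cite{HLS,R1,R2}]\label{T:reichardt}
For a nonconstant $f:\mathcal D\to\{0,1\}$ with $\mathcal D\subseteq\{0,1\}^n$, the number $\ADV(f)$ is the minimum of $\max_{x\in\mathcal D}\sum_i\|p_{x,i}\|^2$ over all families of vectors $p_{x,i}$ in a real Euclidean space such that
\begin{equation}\label{eq:adv}
\sum_{i:\,x_i\neq y_i}\ip{p_{x,i}}{p_{y,i}}=1\qquad\text{whenever }f(x)=1,\ f(y)=0.
\end{equation}
Moreover $Q(f)=\Theta(\ADV(f))$, with absolute constants.
\end{theorem}

For a pencil function, letting $\beta\to0$ and $\alpha\to\infty$ in \eqref{eq:min} and Lemma~\ref{L:dual}(i) gives
\begin{equation}\label{eq:witness}
\begin{split}
R_x(S_U)&=\min\{\|a\|^2:a\in U^\circ\text{ vanishes on the types open for }x\},\\
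C_x(S_U)&=\min\{\|u\|^2:u\in U\text{ vanishes on the types closed for }x\},
\end{split}
\end{equation}
with $\min\emptyset=\infty$. These are the witness sizes of a span program. For a network, \eqref{eq:UN} turns them into the effective resistance and capacitance of \cite{JJKP}.

\begin{proposition}\label{P:lower}
Every connection $F$ of $2n$ variables satisfies $\cost_f(F)\geq\ADV(f)$.
\end{proposition}
\begin{proof}
Replacing $F(X)$ by $\big(F(X)+\overline{F(\overline X)}\big)/2$ does not change its scalar values, so assume that $F$ is real. We may also assume that $R:=\max_{f(x)=1}R_x(F)$ and $C:=\max_{f(y)=0}C_y(F)$ are finite. Below, $x$ runs over $f^{-1}(1)$ and $y$ over $f^{-1}(0)$.

Fix $\nu\geq1$. By Proposition~\ref{P:support}, some pencil function $S_U$ agrees with $F$ at all the points $z^x(1,1/\nu)$ and $z^y(\nu,1)$. The corresponding minimizers $a^x\in U^\circ$ and $u^y\in U$ satisfy
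\[
\|a^x_{\rm closed}\|^2+\nu\|a^x_{\rm open}\|^2\leq R,\qquad
\nu\|u^y_{\rm closed}\|^2+\|u^y_{\rm open}\|^2\leq C,
\]
where each vector is split according to its own input. Let $P_{i,\sigma}$ project onto the coordinates of type $(i,\sigma)$, and put
\[
p_{x,i}:=(C/R)^{1/4}P_{i,x_i}a^x,\qquad p_{y,i}:=(R/C)^{1/4}P_{i,1-y_i}u^y.
\]
For each input, the squared norms of these vectors sum to at most $\sqrt{RC}$. A type $(i,\sigma)$ is closed for $x$ and open for $y$ exactly when $\sigma=x_i\neq y_i$. The remaining types contribute at most $2\sqrt{RC/\nu}$ in absolute value to $\ip{a^x}{u^y}=1$. Hence \eqref{eq:adv} holds up to this error. The Gram matrices of these families have a fixed size and are bounded. A limit point as $\nu\to\infty$ is the Gram matrix of a family satisfying \eqref{eq:adv} exactly, so $\ADV(f)\leq\sqrt{RC}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
Take an optimal family $p_{x,i}\in\R^d$ in Theorem~\ref{T:reichardt}. We form the associated span program as in \cite{R1}. Let $\R^m$ be the direct sum of $2n$ copies of $\R^d$, one of each type. For $f(x)=1$, let $a^x$ have $p_{x,i}$ in the block $(i,x_i)$ for each $i$, and zeros elsewhere. For $f(y)=0$, let $u^y$ have $p_{y,i}$ in the block $(i,1-y_i)$ for each $i$, and zeros elsewhere. Then \eqref{eq:adv} says that $\ip{a^x}{u^y}=1$. So the affine hull $U$ of the vectors $u^y$ does not contain $0$, and $a^x\in U^\circ$. By \eqref{eq:witness}, $\cost_f(S_U)\leq\ADV(f)$. Together with Proposition~\ref{P:lower}, this proves the second equality of the theorem and the inequality $\st(f)\geq\ADV(f)$.

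For $0<\epsilon<1$, let $N$ be the network given by Theorem~\ref{T:synthesis} for this $S_U$. Since \eqref{eq:scalar} holds on the whole orthant,
\[
R_x(N)\leq(1-\epsilon)^{-1}R_x(S_U),\qquad C_y(N)\leq C_y(S_U).
\]
Thus $\cost_f(N)\leq(1-\epsilon)^{-1/2}\ADV(f)$. All weights of $N$ are equal, and rescaling them to $1$ does not change the cost.
\end{proof}

\section{Limits of series--parallel and exact synthesis}\label{S:limits}

A network is \emph{series--parallel} if it is obtained from single edges by repeatedly joining two networks in series or in parallel. Series--parallel switching networks are weighted Boolean formulas. In such a network the voltage across an edge never vanishes, even for complex conductances with positive real part. This allows us to use the argument of Astala's area distortion theorem \cite{As}.

\begin{lemma}\label{L:distortion}
Let $N$ be series--parallel, $K>1$ and $\Lambda:=(2K+1)^2$. For every $z\in[K^{-1},K]^k$ and every type $i$,
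\[
\frac{\partial_iN(\one)}{\Lambda N(\one)}\geq\left(\frac{\partial_iN(z)}{\Lambda N(\one)}\right)^{2K-1}.
\]
\end{lemma}
\begin{proof}
We may assume that the type $i$ occurs. Put $\zeta_0:=(K-1)/(K+1)$ and $\rho:=K/(K+1)$. Choose $\mu_l\in[-1,1]$ so that the functions $z_l(\zeta):=(1+\mu_l\zeta)/(1-\mu_l\zeta)$ satisfy $z(\zeta_0)=z$. They have positive real part on the unit disc, and $z(0)=\one$.

A parallel join has conductance $N_1+N_2$ and leaves the voltage across each edge unchanged. A series join has conductance $N_1N_2/(N_1+N_2)$, and multiplies the voltages in the two parts by $N_2/(N_1+N_2)$ and $N_1/(N_1+N_2)$ respectively. By induction, $N(z(\zeta))$ is holomorphic with positive real part on the disc, the edge voltages $D_e(\zeta)$ for unit terminal voltage are holomorphic and have no zeros, and
\[
N(z(\zeta))=\sum_ec_ez_{\iota(e)}(\zeta)|D_e(\zeta)|^2.
\]
For $|\zeta|\leq\rho$, Harnack's inequality gives $\Re N(z(\zeta))\leq(2K+1)N(\one)$ and $\Re z_l(\zeta)\geq(2K+1)^{-1}$. Hence $\sum_ec_e|D_e(\zeta)|^2\leq\Lambda N(\one)$ there.

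On the edges of type $i$ put $p_e:=c_eD_e(\zeta_0)^2/\partial_iN(z)$. These numbers sum to $1$ by Lemma~\ref{L:dual}(ii). By Jensen's inequality, for $|\zeta|\leq\rho$,
\[
H(\zeta):=-\sum_{\iota(e)=i}p_e\log\frac{c_e|D_e(\zeta)|^2}{p_e\Lambda N(\one)}\ \geq\ -\log\sum_{\iota(e)=i}\frac{c_e|D_e(\zeta)|^2}{\Lambda N(\one)}\ \geq\ 0,
\]
and the first inequality is an equality at $\zeta_0$. The function $H$ is harmonic, so Harnack's inequality gives
\[
H(0)\leq\frac{\rho+\zeta_0}{\rho-\zeta_0}H(\zeta_0)=(2K-1)H(\zeta_0).
\]
The assertion follows by exponentiating.
\end{proof}

For $0<\omega<1$ consider the three-variable pencil function
\[
g_\omega(z):=\min_{w\in\R}\big\{z_1w^2+z_2(1-w)^2+z_3(w-\omega)^2\big\}.
\]
The function $g_{1/2}$ is the conductance of a Wheatstone bridge with equal opposite arms.

\begin{corollary}
The function $g_{1/2}$ is not a pointwise limit of series--parallel networks on $(0,\infty)^3$.
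\end{corollary}
\begin{proof}
If differentiable concave functions converge pointwise to a differentiable function, their gradients converge too. So such a limit would satisfy the inequality of Lemma~\ref{L:distortion}. But $\partial_3g_{1/2}(\one)=0$, while $\partial_3g_{1/2}(z)>0$ when $z_1\neq z_2$.
\end{proof}

\begin{corollary}
Let $n=2^q$. For $\sigma\in\mathbb F_2^q$ let $x^\sigma:=(\sigma\cdot j)_{j\in\mathbb F_2^q}\in\{0,1\}^n$. Define a partial function of $2n$ bits by $f(x^\sigma,y):=y_\sigma$, where $y\in\{0,1\}^{\mathbb F_2^q}$. Then $\st(f)=O(1)$, whereas every series--parallel switching network has $\cost_f(N)=\Omega(\log n/\log\log n)$.
\end{corollary}
\begin{proof}
The Bernstein--Vazirani algorithm \cite{BV} finds $\sigma$ with $O(1)$ queries, and one more query reads $y_\sigma$. So $\st(f)=O(1)$ by Theorem~\ref{T:2}.

Let $N$ be series--parallel with finite cost $W$. Scale the weights so that both maxima in the definition of the cost equal $W$, and put $K:=2W$. The partial derivatives of $N$ at $\one$ are nonnegative and sum to $N(\one)$. Hence for some $\sigma$ the type $i$ corresponding to the condition $y_\sigma=1$ satisfies $\partial_iN(\one)\leq N(\one)/n$.

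Let $z$ give conductance $K$ to the closed types and $K^{-1}$ to the open types of the input $(x^\sigma,0)$. Define $z'$ likewise after changing $y_\sigma$ to $1$. By homogeneity $N(z)\leq W/K$ and $N(z')\geq K/W$, so $N(z')\geq4N(z)$. Only the coordinate $i$ increases from $z$ to $z'$. Concavity and monotonicity give $N(z')\leq N(z)+K\partial_iN(z)$, and therefore
\[
\partial_iN(z)\geq3N(z)/K\geq3N(\one)/K^2\geq N(\one)/\Lambda.
\]
Lemma~\ref{L:distortion} now yields $1/n\geq\Lambda^{-2(2K-1)}$. That is, $\log n\leq4(2K-1)\log(2K+1)$.
\end{proof}

Finally we show that the error in Theorem~\ref{T:synthesis} cannot be removed. The obstruction is arithmetic, as in Dehn's theorem on tiling a rectangle by squares \cite{D}.

\begin{proposition}
If a network satisfies $N(z)=g_\omega(z)$ for all $z\in(0,\infty)^3$, then $\omega$ is rational.
\end{proposition}
\begin{proof}
Here $U=\{(w,1-w,w-\omega):w\in\R\}$, and
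\[
U^\circ=\{(1-(1-\omega)q,\ 1+\omega q,\ q):q\in\R\}.
\]
Each of these lines contains a segment of vectors with positive coordinates. Any two such vectors $u\in U$ and $a\in U^\circ$ are the minimizers $u(z),a(z)$ at the point with $z_j=a_j/u_j$. Let $O$ be the set of these points.

Let $D_e(z)$ be the edge voltages of $N$ at $z$. Write $D^j(z)$ for the part on the edges of type $j$, with inner products weighted by $c_e$. By Lemma~\ref{L:dual}(ii), applied to both $N$ and $g_\omega$, for $z,z'\in O$ we have $\|D^j(z)\|=u_j(z)$ and
\[
\sum_jz_j\ip{D^j(z)}{D^j(z')}=N(z)=g_\omega(z)=\sum_jz_ju_j(z)u_j(z').
\]
So equality holds in the Cauchy--Schwarz inequality for each $j$. It follows that $D_e(z)=\gamma_eu_{\iota(e)}(z)$ on $O$, with constants $\gamma_e$. The corresponding unit flow is $c_e\gamma_ea_{\iota(e)}(z)$. Taking affine combinations, we find that $(\gamma_eu_{\iota(e)})_e$ is the gradient of a unit potential for every $u\in U$, and that $(c_e\gamma_ea_{\iota(e)})_e$ is a unit flow for every $a\in U^\circ$.

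Let $Z$ be the space of pairs $(\varphi,\psi)$ of real functions on the vertices that vanish at $s$ and satisfy
\[
\nabla\varphi=0\text{ on type }1,\qquad\nabla\psi=0\text{ on type }2,\qquad\nabla(\varphi+\psi)=0\text{ on type }3.
\]
The unit potentials for $w=0$ and $w=1$, multiplied by $1-\omega$ and $\omega$ respectively, form an element of $Z$ with $\varphi(t)\neq0$. Since $Z$ is defined by equations with integer coefficients, it contains a rational element with $\varphi(t)\neq0$. Pair this $\varphi$ with the flow for $a=\omega^{-1}(1,0,-1)$, and $\psi$ with the flow for $a=(1-\omega)^{-1}(0,1,1)$. We obtain
\[
\omega\varphi(t)=-\sum_{\iota(e)=3}c_e\gamma_e\nabla_e\varphi=\sum_{\iota(e)=3}c_e\gamma_e\nabla_e\psi=(1-\omega)\psi(t).
\]
Hence $\omega/(1-\omega)$ is rational, and so is $\omega$.
\end{proof}

\end{document}
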